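\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Self-similarity in fragmentation equations]{A short proof of convergence to
self-similarity in fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedrzycka and Tyran-Kami\'nska showed that solutions of the homogeneous fragmentation
equation approach a self-similar solution if and only if a logarithmic moment of the kernel
is finite. We give a short, self-contained proof. For every kernel, any two solutions of
equal mass approach each other, and there is an explicit self-similar solution whose mass is
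the logarithmic moment. Both implications follow from these two facts.
\end{abstract}

\maketitle

\section{Introduction}

When particles break up independently of one another, as in models of polymer degradation,
their size distribution is expected to forget its initial state and to take on a fixed shape
on a shrinking scale. The question goes back to Filippov \cite{filippov}, and it has been
approached both through probability \cite{bertoinbook} and through analysis \cite{bll}. The
number density $c(t,x)$ of particles of size $x$ at time $t$ obeys
\begin{equation}\label{eq:frag}
\frac{\partial c(t,x)}{\partial t}=\int_x^\infty b(x,y)a(y)c(t,y)\,dy-a(x)c(t,x),
\qquad c(0,x)=c_0(x),
\end{equation}
for $t,x>0$. Throughout, the breakage rate $a$ and the kernel $b$ are
\begin{equation}\label{eq:hom}
a(x)=x^\alpha,\quad \alpha>0,\qquad
b(x,y)=\frac1y\,h\Bigl(\frac xy\Bigr),\quad 0<x<y,
\end{equation}
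where $h\ge0$ is a Borel function on $(0,1)$ with $\int_0^1 zh(z)\,dz=1$.

Let $L^1$ be the space of real functions on $(0,\infty)$ that are integrable for
$m(dx)=x\,dx$, with norm $\|\cdot\|$, and let $D(m)=\{f\in L^1: f\ge0,\ \|f\|=1\}$. Each
$c_0\in D(m)$ gives rise to exactly one nonnegative mass-conserving solution $c(t)=c(t,\cdot)$
(see Section~\ref{s:prelim}). A solution is \emph{self-similar} if it has the form
\begin{equation}\label{eq:ss}
c_*(t,x)=\gamma(t)^2u_*(\gamma(t)x),\qquad \gamma(t)=(1+t)^{1/\alpha}.
\end{equation}

The purpose of this note is to give a simpler proof of the following theorem of Biedrzycka and
Tyran-Kami\'nska \cite[Theorem 1]{bt}.

\begin{theorem}\label{t:main}
Assume \eqref{eq:hom}. The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item The moment $\mu:=-\int_0^1\log z\; zh(z)\,dz$ is finite.
\item Equation \eqref{eq:frag} has a self-similar solution $c_*$ with values in $D(m)$ such
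that, for every $c_0\in D(m)$, the solution $c$ satisfies
\[
\lim_{t\to\infty}\int_0^\infty|c(t,x)-c_*(t,x)|\,x\,dx=0.
\]
\end{enumerate}
\end{theorem}

Escobedo, Mischler and Rodr\'iguez Ricard \cite{emr} had obtained existence and convergence
under stronger hypotheses, among them $\int_0^1z^kh(z)\,dz<\infty$ for some $k<1$. For a
construction of the profile by a dynamical method see also \cite[Section 10.1]{bll}.
Convergence in distribution under (a) follows from the work of Bertoin and Caballero \cite{bc}.
The proof in \cite{bt} rescales \eqref{eq:frag} to a growth-fragmentation equation and applies
a stability criterion for semiflows with jumps from \cite{bt16}. To do so, it shows that the
rescaled semigroup is partially integral, that the chain of post-jump positions has a unique
stationary law with a strictly positive density, and that the mean time between jumps is finite
exactly under (a).

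We work with \eqref{eq:frag} itself, and need no stability criterion, renewal theorem or
compactness argument. Let $A$ be the operator on the right-hand side of \eqref{eq:frag}. A
one-line moment inequality shows that solutions with initial values $Af$ decay like $1/t$.
Such initial values are dense among the functions of integral zero, by the Choquet--Deny
theorem, whose short proof we include. Hence all solutions of equal mass approach each other,
whether or not (a) holds. It then remains to write down one self-similar solution and to see
that its mass is $\mu$.

The ingredients have precedents. The formula for the profile comes from \cite{bc,bt}, and its
version of infinite mass appears in \cite{bt,bertoin}. Identity \eqref{eq:g} below is an
instance of the equation for densities of exponential functionals in \cite{cpy}. Moment
inequalities like that of Lemma~\ref{l:decay} are common in the subject, see \cite{emr}, and
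the link between loss of memory and bounded harmonic functions is classical for Markov chains
\cite{derriennic}. What we add is the combination of these ideas in Proposition~\ref{p:forget}
and the deduction of both halves of Theorem~\ref{t:main} from it. We have not found this
argument in the literature.

\section{Preliminaries}\label{s:prelim}

Let $\theta$ be a random variable with probability density $zh(z)$ on $(0,1)$. Then
\[
\mu=\Ex(-\log\theta)\in(0,\infty],\qquad \kappa:=1-\Ex\theta^\alpha\in(0,1).
\]
Define
\begin{equation}\label{eq:PQ}
Pf(x)=\Ex\bigl[\theta^{-2}f(x/\theta)\bigr],\qquad Q\phi(x)=\Ex\,\phi(\theta x).
\end{equation}
The substitution $y=x/z$ gives $Pf(x)=\int_x^\infty b(x,y)f(y)\,dy$, so that \eqref{eq:frag}
reads $\partial_tc=Ac$ with $Af=P(af)-af$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
\int\phi\,Pf\,dm=\int (Q\phi)\,f\,dm
\end{equation}
if $\phi,f\ge0$, or if $\phi$ is bounded and $f\in L^1$. In particular $P$ is
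\emph{stochastic}, that is, it is a linear operator on $L^1$ mapping $D(m)$ into itself.
Stochastic operators are positive contractions. Let $L^1_R$ be the subspace of functions in
$L^1$ that vanish on $[R,\infty)$. It is invariant under $P$ and $a$ is bounded on $(0,R)$,
so $A$ is a bounded operator on $L^1_R$.

A \emph{mild solution} with initial value $c_0\ge0$ is a Borel function $c\ge0$, not
necessarily of finite mass, such that for every $t\ge0$
\begin{equation}\label{eq:mild}
c(t)=e^{-ta}c_0+\int_0^te^{-(t-s)a}P\bigl(ac(s)\bigr)\,ds\quad\text{a.e. on }(0,\infty).
\end{equation}
We recall the standard construction of the smallest one.

\begin{lemma}\label{l:T}
There are stochastic operators $T(t)$, $t\ge0$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item If $0\le f\in L^1$, then $T(t)f$ is a mild solution with initial value $f$, and
$T(t)f\le w(t)$ for every mild solution $w$ with initial value at least $f$.
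\item On each $L^1_R$ we have $T(t)=e^{tA}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\ge0$ let $T(t)f=\sum_{n\ge0}T_n(t)f$, where
\[
T_0(t)f=e^{-ta}f,\qquad T_{n+1}(t)f=\int_0^te^{-(t-s)a}P\bigl(aT_n(s)f\bigr)\,ds .
\]
The sum satisfies \eqref{eq:mild} by monotone convergence, and its partial sums are at most
$w(t)$ by induction. This is (i). On $L^1_R$ the series is the usual perturbation
(Dyson--Phillips) expansion of the exponential of the sum of the bounded operators
$f\mapsto-af$ and $f\mapsto P(af)$, which gives (ii). As $\int Af\,dm=0$ on $L^1_R$, we get
$\|T(t)f\|=\|f\|$ for $0\le f\in L^1_R$. Monotone convergence along $f1_{(0,R)}\uparrow f$
extends this to all $0\le f\in L^1$. Finally, extend $T(t)$ to $L^1$ by linearity.
\end{proof}

By (i), a mild solution with values in $D(m)$ dominates $T(t)c_0$ and has the same mass, so
the two are equal. Thus $c(t)=T(t)c_0$ is the solution meant in Theorem~\ref{t:main}. It is
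also the one used in \cite{bt}: the term $T_n(t)c_0$ describes the paths of the jump process
considered there that have made exactly $n$ jumps by time $t$.

The next lemma is a case of the Choquet--Deny theorem \cite{cd}. The proof is not ours; we
recall the argument from the work of Raugi \cite{raugi}.

\begin{lemma}\label{l:CD}
If $\phi$ is a bounded Borel function and $Q\phi=\phi$ a.e., then $\phi$ is constant a.e.
\end{lemma}

\begin{proof}
In the variable $\log x$, the function $Q\phi$ is the convolution of a bounded function with an
integrable one, so it is continuous. Replacing $\phi$ by $Q\phi$, we may assume that $\phi$ is
continuous and that $Q\phi=\phi$ everywhere. Put
\[
\psi(x)=\Ex\bigl(\phi(\theta x)-\phi(x)\bigr)^2=Q(\phi^2)(x)-\phi(x)^2 .
\]
For each $z>0$, the Cauchy--Schwarz inequality gives
\[
\bigl(\phi(zx)-\phi(x)\bigr)^2=\bigl(\Ex[\phi(z\theta x)-\phi(\theta x)]\bigr)^2
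\le\Ex\bigl(\phi(z\theta x)-\phi(\theta x)\bigr)^2 .
\]
Integrating in $z$ against the law of $\theta$, we get $\psi\le Q\psi$. Hence, for every $n$,
\[
n\psi\le\sum_{k=0}^{n-1}Q^k\psi=Q^n(\phi^2)-\phi^2\le\sup\phi^2,
\]
and so $\psi=0$. By continuity, the closed multiplicative group
\[
G=\{z>0:\phi(zx)=\phi(x)\text{ for all }x>0\}
\]
contains every $z>0$ in the support of the law of $\theta$. Thus $G$ is uncountable. Since a
proper closed subgroup of $(0,\infty)$ is cyclic, $G=(0,\infty)$ and $\phi$ is constant.
\end{proof}

\section{Construction of the self-similar solution and convergence}\label{s:proof}

We first construct a self-similar solution of mass $\mu$, finite or not. We then show that
solutions forget their initial values, and deduce Theorem~\ref{t:main}.

Take independent random variables $\theta,\theta_1,\theta_2,\dots$ and
$\varepsilon,\varepsilon_1,\varepsilon_2,\dots$, where each $\theta_j$ is a copy of $\theta$,
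while $\varepsilon$ and the $\varepsilon_j$ are exponential with mean $1$. Let
\[
Z=\varepsilon_1+\theta_1^\alpha\varepsilon_2+\theta_1^\alpha\theta_2^\alpha\varepsilon_3+\cdots .
\]
Then $\Ex Z=1/\kappa$, so $0<Z<\infty$ a.s., and $Z\eqd\varepsilon+\theta^\alpha Z$.
Consequently $Z$ has a probability density $g$. The density of $\theta^\alpha Z$ is
$q(z)=\Ex[\theta^{-\alpha}g(\theta^{-\alpha}z)]$, and we may choose the version
$g(z)=\int_0^ze^{y-z}q(y)\,dy$. This version is locally absolutely continuous, with
\begin{equation}\label{eq:ode}
g'=q-g\quad\text{a.e.},\qquad g(0)=0 .
\end{equation}

\begin{lemma}\label{l:w}
The function
\[
w(t,x)=x^{-2}g\bigl((1+t)x^\alpha\bigr)=\gamma(t)^2w(0,\gamma(t)x)
\]
is a mild solution, and $\int w(t)\,dm=\mu$ for all $t\ge0$. Moreover,
$F(\delta):=\int_\delta^\infty w(0)\,dm$ is finite for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $x>0$ and write $z=(1+t)x^\alpha$. By \eqref{eq:PQ},
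\[
P\bigl(aw(t)\bigr)(x)=x^{\alpha-2}q(z),\qquad a(x)w(t,x)=x^{\alpha-2}g(z),
\]
while $\partial_tw(t,x)=x^{\alpha-2}g'(z)$ for a.e.\ $t$. So \eqref{eq:ode} says that
$\partial_tw=P(aw)-aw$. Multiplying by $e^{ta(x)}$ and integrating in $t$ gives
\eqref{eq:mild}.

Integrating \eqref{eq:ode}, we find
\begin{equation}\label{eq:g}
g(z)=\Pr(\theta^\alpha Z\le z)-\Pr(Z\le z)=\Pr(\theta^\alpha Z\le z<Z).
\end{equation}
Therefore, by Tonelli's theorem,
\[
\int w(t)\,dm=\frac1\alpha\int_0^\infty g(z)\,\frac{dz}z
=\frac1\alpha\,\Ex\int_{\theta^\alpha Z}^Z\frac{dz}z=\Ex(-\log\theta)=\mu .
\]
Finally, $F(\delta)=\alpha^{-1}\int_{\delta^\alpha}^\infty g(z)z^{-1}\,dz\le1/(\alpha\delta^\alpha)$.
\end{proof}

We turn to the loss of memory. No condition on $\mu$ is needed for it.

\begin{lemma}\label{l:decay}
If $f\in L^1_R$ and $t>0$, then $\|T(t)Af\|\le2\|f\|/(\kappa t)$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|=1$. Let $c(t)=e^{tA}|f|\in D(m)\cap L^1_R$ and
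$M(t)=\int ac(t)\,dm>0$. Since $Qa=(1-\kappa)a$, identity \eqref{eq:dual} and the
Cauchy--Schwarz inequality give
\[
M'(t)=\int(Qa-a)\,ac(t)\,dm=-\kappa\int a^2c(t)\,dm\le-\kappa M(t)^2 .
\]
Thus $(1/M)'\ge\kappa$, and $M(t)\le1/(\kappa t)$. As $|e^{tA}f|\le c(t)$, we conclude that
\[
\|T(t)Af\|=\|Ae^{tA}f\|\le2\|a\,e^{tA}f\|\le2M(t)\le\frac2{\kappa t}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:forget}
If $f\in L^1$ and $\int f\,dm=0$, then $\|T(t)f\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The set $N=\{v\in L^1:\|T(t)v\|\to0\}$ is a closed subspace, because the $T(t)$ are
contractions. Suppose that $\phi\in L^\infty$ annihilates $N$. For every $R$ and every
$v\in L^1_R$ we have $Av\in N$ by Lemma~\ref{l:decay}, and so
\[
0=\int\phi\,Av\,dm=\int(Q\phi-\phi)\,av\,dm .
\]
Hence $Q\phi=\phi$ a.e. By Lemma~\ref{l:CD}, $\phi$ is constant, so $\int\phi f\,dm=0$. The
Hahn--Banach theorem now gives $f\in N$.
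\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c_0\in D(m)$ and $c(t)=T(t)c_0$.

Suppose that $\mu<\infty$. By Lemma~\ref{l:w}, $c_*=w/\mu$ is a mild solution of the form
\eqref{eq:ss} with values in $D(m)$. Hence $c_*(t)=T(t)u_*$, where $u_*=w(0)/\mu$, and
Proposition~\ref{p:forget} gives
\[
\|c(t)-c_*(t)\|=\|T(t)(c_0-u_*)\|\to0 .
\]

Suppose that $\mu=\infty$, so that $F(\delta)\to\infty$ as $\delta\to0$. For small $\delta$ let
$f_\delta=1_{(\delta,\infty)}w(0)/F(\delta)\in D(m)$. By Lemma~\ref{l:T}(i) we have
$T(t)f_\delta\le w(t)/F(\delta)$. Thus, for every $x_0>0$,
\[
\int_{x_0/\gamma(t)}^\infty c(t)\,dm\le\|T(t)(c_0-f_\delta)\|+\frac{F(x_0)}{F(\delta)} .
\]
Let $t\to\infty$, using Proposition~\ref{p:forget}, and then let $\delta\to0$. We obtain
\begin{equation}\label{eq:sweep}
\lim_{t\to\infty}\int_{x_0/\gamma(t)}^\infty c(t)\,dm=0\qquad\text{for all }x_0>0 .
\end{equation}
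On the other hand, if $c_*$ is any function of the form \eqref{eq:ss} with $u_*\in D(m)$, then
$\int_{x_0/\gamma(t)}^\infty c_*(t)\,dm=\int_{x_0}^\infty u_*\,dm$. This does not depend on $t$
and is positive for small $x_0$. So $\|c(t)-c_*(t)\|$ does not tend to $0$, and (b) fails.
\end{proof}

\section{Examples and final remarks}

The proof also yields the two complements to Theorem~\ref{t:main} given in
\cite[Propositions 2 and 3]{bt}. These are the limit \eqref{eq:sweep} when $\mu=\infty$, and
the formula
\[
c_*(t,x)=\frac{g((1+t)x^\alpha)}{\mu x^2}
\]
when $\mu<\infty$. There is no other self-similar solution with values in $D(m)$, because the
distance between two functions of the form \eqref{eq:ss} is constant in time.

\begin{remark}
In \cite{bt} the profile $u_*$ is defined as a stationary solution of the rescaled equation,
which means that
\[
\frac1x\bigl(x^2u_*\bigr)'=\alpha\bigl(P(au_*)-au_*\bigr).
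\]
For $u_*(x)=g(x^\alpha)/(\mu x^2)$ this is \eqref{eq:ode} again. Our proof that (b) implies (a)
uses no equation for $u_*$. So Theorem~\ref{t:main} is proved under that definition as well.
\end{remark}

\begin{example}
Let $h(z)=pz^{-2}(1-\log z)^{-1-p}$ with $p>0$. Then $-\log\theta$ has density $p(1+y)^{-1-p}$
on $(0,\infty)$, and $\int_0^1z^kh(z)\,dz=\infty$ for all $k<1$. If $p>1$, then $\mu=1/(p-1)$
and solutions become self-similar. If $p\le1$, then \eqref{eq:sweep} holds, but any two
solutions with values in $D(m)$ still approach each other.
\end{example}

\begin{remark}\label{r:sing}
The kernel need not have a density. Let $\theta$ be any random variable in $(0,1)$ whose law is
not carried by a set $\{r^n:n\ge1\}$. Define $P$ by \eqref{eq:PQ} and let
$\mu=\Ex(-\log\theta)$. Only the proof of Lemma~\ref{l:CD} has to be changed. Apply it to
$\phi_\rho(x)=\int\phi(xy)\rho(y)\,dy$, where $\rho$ is continuous with compact support in
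$(0,\infty)$. This function is bounded and continuous, and $Q\phi_\rho=\phi_\rho$ everywhere.
The group $G$ is not cyclic by the assumption on $\theta$, so every $\phi_\rho$ is constant,
and hence $\phi$ is constant a.e. Theorem~\ref{t:main} therefore extends to such kernels. One
example is the splitting of each particle into two pieces in the ratio $1:2$.
\end{remark}

\end{document}
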